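\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\Large\bf Gyromagnetic Ratios of Kerr-anti-de Sitter and Myers-Perry Black Holes beyond the Test-Charge Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the backreaction of an electric charge on rotating black holes in Einstein-Maxwell theory with a negative or vanishing cosmological constant. For every dimension $D\ge4$ and arbitrary angular momenta we give the metric to second order in the charge, the horizon potential to third order and the mass to fourth order, all in closed form. The first correction to the gyromagnetic ratios is reduced to one linear Maxwell problem on the Kerr-anti-de Sitter (Kerr-AdS) background. Next, we evaluate this correction for asymptotically flat black holes in all dimensions, exactly in all rotation parameters. It vanishes for $D=4$ and splits the test-charge value $g=D-2$ for $D\ge5$. It is always negative for a single angular momentum and always positive for equal angular momenta in odd dimensions. Finally, we solve the Maxwell problem for Kerr-AdS black holes with equal angular momenta in all odd dimensions and bound the correction from both sides. Backreaction raises $g$ above its test-charge value, but the correction disappears when the boundary rotates at the speed of light. The limiting value $g=D-1$ is therefore unchanged at this order.
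\end{abstract}
\maketitle

\section{Introduction}

Rotating vacuum black holes are known in every spacetime dimension $D$, both with flat \cite{mp} and with anti-de Sitter asymptotics \cite{hhtr,glpp}. Their charged counterparts in pure Einstein-Maxwell theory are known exactly only for $D=4$. The exact charged solutions in higher dimensions need a dilaton \cite{kmnv,wu} or topological couplings \cite{dl}. Even the gyromagnetic ratio, which equals $2$ for the Kerr-Newman black hole \cite{carter}, is thus only partly understood for $D\ge5$.

Most results treat the charge as a test field. In asymptotically flat spacetime this gives $g=D-2$ in every plane of rotation \cite{af,op}, and the same value holds for any charge at first order in the rotation \cite{slow}. Aliev \cite{aliev} carried the test-charge method over to Kerr-AdS black holes. For one rotation parameter $a$ and curvature radius $l$ he obtained $g=2+(D-4)\Xi$, where $\Xi=1-a^2/l^2$. In five dimensions he found two ratios, which reduce to $g=4-\Xi$ for equal angular momenta. The latter formula becomes $g=D-1-\Xi$ in any odd dimension \cite{knr}. The test field for arbitrary rotation parameters is given in \cite{krtous}.

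Numerical solutions show that these values change when the charge gravitates \cite{num,knr}. The analytic results closest to ours concern asymptotically flat black holes with equal angular momenta in odd dimensions, where the field equations are ordinary differential equations. Navarro-L\'erida \cite{nl} found the correction of order $Q^2$ to $g$ for $D=5$. Allahverdizadeh, Kunz and Navarro-L\'erida \cite{akn} found it for extremal black holes in all odd dimensions, and the extremal expansion was continued in \cite{nnlo}. We also recall a charge expansion by Fan, Liang and Mei for the asymptotically flat case in $D=5$ with two rotations. We have not been able to consult it, and we claim no priority for that case.

Here we go beyond the test charge for arbitrary angular momenta, in even as well as odd dimensions. We start from the Kaluza-Klein-AdS black holes of Wu \cite{wu}. Their dilaton is of order $Q^2$, so it affects the metric only at order $Q^4$. It does affect the Maxwell field at order $Q^3$, which is the order that corrects $g$. We compute and remove this effect by a reciprocity argument, using the Killing test fields of Wald \cite{wald,af}. Reall and Santos \cite{rs} obtain higher-derivative corrections in a similar spirit, without solving for the perturbation.

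As in \cite{nl,akn}, we work order by order in the charge. We assume that the charged black hole exists and has such an expansion, with a regular horizon and the standard fall-off at infinity. Convergence is not discussed. No expansion in the rotation is made.

The plan of the paper is the following. In Sec.~II we collect the properties of the general Kerr-AdS metric and of its test field. In Sec.~III we solve the Einstein equations at order $Q^2$ and express the gyromagnetic ratios through one auxiliary Maxwell field, Eq.~(\ref{ggen}). We also obtain the horizon potential and the mass, Eq.~(\ref{mass4}). In Sec.~IV we evaluate the gyromagnetic ratios for all Myers-Perry black holes, Eq.~(\ref{gflat}). In Sec.~V we evaluate them for Kerr-AdS black holes with equal angular momenta, Eqs.~(\ref{gads}) and (\ref{bounds}).

\section{Kerr-AdS black holes in all dimensions}

We use the Lagrangian $(R-2\Lambda-\frac14F^2)/16\pi$, where $F^2=F_{\mu\nu}F^{\mu\nu}$. The field equations are
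\begin{equation}
R_{\mu\nu}-\lambda g_{\mu\nu}=\frac12F_{\mu\rho}F_\nu{}^\rho-\frac{F^2}{4(D-2)}\,g_{\mu\nu},\qquad
\nabla_\mu F^{\mu\nu}=0,\qquad \lambda=-\frac{D-1}{l^2}. \label{eom}
\end{equation}
Let $D=2N+1+\epsilon$ with $\epsilon=0$ or $1$. There are $N$ azimuthal angles $\phi_i$ and rotation parameters $a_i$, and we set $a_{N+1}=0$ for even $D$. The squared direction cosines $x_1,\dots,x_{N+\epsilon}$ obey $\sum x_i=1$. We define $\Xi_i=1-a_i^2/l^2>0$ and
\begin{equation}
P=r^\epsilon\prod_{i=1}^N(r^2+a_i^2),\qquad U=P\sum_{i=1}^{N+\epsilon}\frac{x_i}{r^2+a_i^2},\qquad
V=\Big(1+\frac{r^2}{l^2}\Big)\frac{P}{r^2},\qquad \psi=\frac{2m}{U}.
\end{equation}
The Kerr-AdS metric in Kerr-Schild form is \cite{glpp}
\begin{equation}
g_{\mu\nu}=\bar g_{\mu\nu}+\psi\,k_\mu k_\nu,\qquad
k=\frac UV\,dr+\sum_{i=1}^{N+\epsilon}\frac{x_i}{\Xi_i}\,(dt-a_i\,d\phi_i). \label{metric}
\end{equation}
Here $\bar g$ is the AdS metric in a nonrotating frame,
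\begin{equation}
d\bar s^2=-\rho_0^2\,dt^2-l^2d\rho_0^2+\sum_{i=1}^{N+\epsilon}d\rho_i^2+\sum_{i=1}^N\rho_i^2\,d\phi_i^2 ,
\end{equation}
with $\rho_i^2=(r^2+a_i^2)x_i/\Xi_i$ and $\rho_0^2=1+\sum_{i\ge1}\rho_i^2/l^2$. The vector
\begin{equation}
k^\mu\partial_\mu=\partial_r-\frac{\partial_t}{1+r^2/l^2}-\sum_i\frac{a_i\,\partial_{\phi_i}}{r^2+a_i^2}
\end{equation}
is null and affinely geodesic in both metrics. The two metrics have the same volume element, $rU\,dt\,dr\,d\Omega_{D-2}/\prod_j\Xi_j$. The horizon lies at the largest root $r_+$ of $V=2m$. We take it to be nondegenerate and treat extremal black holes as limits. The mass and angular momenta are \cite{gpp}
\begin{equation}
M=\mathcal M\,\Theta,\qquad J_i=\frac{2\mathcal M a_i}{\Xi_i},\qquad
\mathcal M=\frac{m\,\mathcal A}{8\pi\prod_j\Xi_j},\qquad \Theta=\sum_{j=1}^N\frac2{\Xi_j}+\epsilon-1, \label{MJ0}
\end{equation}
where $\mathcal A$ is the area of the unit $(D-2)$-sphere.

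We shall need the Killing vector
\begin{equation}
\xi=\partial_t+\sum_i\frac{a_i}{l^2}\,\partial_{\phi_i},\qquad \xi\cdot k=1 .
\end{equation}
Its one-forms with respect to $g$ and $\bar g$ are denoted by $\xi$ and $\bar\xi$. Direct substitution gives
\begin{equation}
d\bar\xi=-\frac{2}{l^2}\,Y,\qquad Y=\frac12\sum_{i\ge1}d\rho_i^2\wedge(dt-a_i\,d\phi_i),\qquad i_kY=r\,k . \label{Y}
\end{equation}
The two-form $Y$ is the closed conformal Killing-Yano tensor of the metric $g$ \cite{kf}, that is,
\begin{equation}
\nabla_\rho Y_{\mu\nu}=g_{\rho\nu}\,\xi_\mu-g_{\rho\mu}\,\xi_\nu . \label{cky}
\end{equation}

\subsection{Electric Charge}

Following \cite{aliev}, we take the test potential to be
\begin{equation}
A=\xi-\bar\xi=\psi\,k,\qquad F=dA,\qquad i_kF=(\partial_r\psi)\,k,\qquad i_\xi F=-d\psi . \label{test}
\end{equation}
From now on $F$ stands for this field. For any two-form $\omega$,
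\begin{equation}
\omega^{\mu\nu}=\overline{\omega}^{\,\mu\nu}-(A\wedge i_k\omega)^{\mu\nu}, \label{raise}
\end{equation}
where the bar means that the indices are raised with $\bar g$. Thus $F^{\mu\nu}$ and $Y^{\mu\nu}$ are the same in both metrics. Subtracting the Killing identities $\nabla_\mu(d\xi)^{\mu\nu}=-2R^\nu{}_\rho\xi^\rho$ of the two metrics then shows that $F$ solves the Maxwell equations in each of them.

Let $Z=d\xi=F-2Y/l^2$. Equation (\ref{cky}) gives $\xi^\rho\nabla_\rho Y_{\mu\nu}=0$. Together with $\mathcal L_\xi Y=0$ this makes $Z_{\mu\rho}Y_\nu{}^\rho$ symmetric, so $F_{\mu\rho}Y_\nu{}^\rho$ is symmetric too. Its trace is
\begin{equation}
F_{\mu\nu}Y^{\mu\nu}=-2\nabla_\mu(rA^\mu)+2(D-1)\psi=2(D-3)\psi .
\end{equation}
The divergence of $\partial_\mu\psi=F_{\mu\nu}\xi^\nu$, taken in each metric, now yields
\begin{equation}
\Box\psi=\frac12F^2-\frac{2(D-3)}{l^2}\,\psi,\qquad \bar\Box\psi=-\frac{2(D-3)}{l^2}\,\psi . \label{box}
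\end{equation}
Since $g^{\mu\nu}=\bar g^{\mu\nu}-\psi k^\mu k^\nu$, the difference of these equations is
\begin{equation}
\frac12F^2=-\frac{\psi}{r}\,\partial_r(r\,\partial_r\psi). \label{F2}
\end{equation}

For a Maxwell field $\mathcal F$ we define the charge, the magnetic moments and the gyromagnetic ratios by
\begin{equation}
Q=\frac1{16\pi}\oint_\infty\sqrt{-g}\,\mathcal F^{rt},\qquad
\mu_i=\frac{l^2}{16\pi}\oint_\infty\sqrt{-g}\,\mathcal F^{r\phi_i},\qquad
g_{(i)}=\frac{2M\mu_i}{QJ_i}. \label{defs}
\end{equation}
Thus $\mu_i$ measures the total boundary current circulating in the $i$-th plane. For $l=\infty$ we use the usual definition, in which the potential at infinity is proportional to $r^{3-D}(Q\,dt-\sum\mu_ix_i\,d\phi_i)$. With either definition, a potential $\psi\,(c_0k_t\,dt+\sum c_ik_{\phi_i}d\phi_i)$ with constant coefficients has
\begin{equation}
Q=(D-3)\mathcal M\,c_0,\qquad \mu_i=(D-3)\mathcal M\,a_i\,c_i . \label{moments}
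\end{equation}
For finite $l$ this follows from $\bar g^{rr}=V/U$ and $k^{\phi_i}/k^t\to a_i/l^2$. The test field therefore has $\mu_i=Qa_i$ and $g_{(i)}=\Xi_i\Theta$. This contains the test-charge values of \cite{aliev,knr}.

\section{Backreaction of the charge}

Let $s$ be a small charge parameter and put $\beta=(D-1)/(D-2)$. We introduce
\begin{align}
h_{\mu\nu}&=\frac{\psi}{D-2}\,g_{\mu\nu}-A_{(\mu}\xi_{\nu)}-\frac{r^2}{l^2}\,\psi\,k_\mu k_\nu, \label{h}\\
p&=-\bar\xi-\frac{r^2}{l^2}\,k=k_t\,dt-\frac{r^2}{l^2}\,k_r\,dr+\sum_i\frac{a_i^2}{l^2}\,k_{\phi_i}d\phi_i .
\end{align}
We shall show that {\it for all $D\ge4$ and all rotation parameters the fields
\begin{equation}
\hat g=g+s^2h+\mathcal O(s^4),\qquad
\hat A=sA+s^3\Big(\frac12\psi\,p-\psi A+\beta B\Big)+\mathcal O(s^5) \label{sol}
\end{equation}
solve the Einstein-Maxwell equations through order $s^3$ if and only if}
\begin{equation}
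\nabla_\mu G^{\mu\nu}=0,\qquad G=dB-\psi F. \label{B}
\end{equation}
Without $B$, the fields (\ref{sol}) are the expansion of Wu's metric $H^{1/(D-2)}(\bar g+\psi k_sk_s/H)$ and potential $s\psi k_s/H$, in which $H=1+s^2\psi$ and $k_s=k+\frac12s^2p+\mathcal O(s^4)$. His field equations were checked in \cite{wu} for $D\le7$. The proof below holds in every dimension and does not use them.

We first note that $\psi k_r\,dr=2m\,dr/V$ is closed, and that $\bar g$ is invariant under each of the reflections $t\to-t$ and $\phi_i\to-\phi_i$. Hence the one-forms $\psi k_t\,dt$ and $\psi k_{\phi_i}d\phi_i$ solve the Maxwell equations in AdS separately. In particular
\begin{equation}
\nabla_\mu\,\overline{d(\psi p)}^{\,\mu\nu}=0 . \label{pfree}
\end{equation}

The linearized Einstein operator is
\begin{equation}
E[h]_{\mu\nu}=\nabla^\rho C_{\rho\mu\nu}-\frac12\nabla_\mu\nabla_\nu h^\rho{}_\rho-\lambda h_{\mu\nu},\qquad
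C_{\rho\mu\nu}=\nabla_{(\mu}h_{\nu)\rho}-\frac12\nabla_\rho h_{\mu\nu}.
\end{equation}
On the three terms of (\ref{h}) it gives
\begin{align}
E[\psi g]_{\mu\nu}&=-\frac{D-2}{2}\nabla_\mu\nabla_\nu\psi-\frac12(\Box\psi+2\lambda\psi)\,g_{\mu\nu}, \label{E1}\\
E[A\xi]_{\mu\nu}&=-\frac12F_{(\mu}{}^\rho Z_{\nu)\rho}-\frac12\nabla_\mu\nabla_\nu\psi, \label{E2}\\
E[r^2\psi kk]_{\mu\nu}&=2\psi\,g_{\mu\nu}-F_{\mu\rho}Y_\nu{}^\rho . \label{E3}
\end{align}
Equation (\ref{E1}) is the standard conformal variation. For (\ref{E2}) we set $\Pi_{\mu\nu}=2\nabla_{(\mu}A_{\nu)}$, so that
\begin{equation}
4C_{\rho\mu\nu}=\Pi_{\mu\nu}\xi_\rho+2\xi_{(\mu}F_{\nu)\rho}+2A_{(\mu}Z_{\nu)\rho}.
\end{equation}
In the divergence, the terms containing $\Pi$ add up to $\mathcal L_\xi\Pi=0$. Using $\nabla^\rho F_{\mu\rho}=0$ and $\nabla^\rho Z_{\mu\rho}=2\lambda\xi_\mu$, the remaining terms are $-2F_{(\mu}{}^\rho Z_{\nu)\rho}+4\lambda A_{(\mu}\xi_{\nu)}$. Since $A\cdot\xi=\psi$, this proves (\ref{E2}).

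Because $\xi\cdot k=1$, it suffices to verify (\ref{E3}) on pairs of vectors orthogonal to $k$, and after contraction with $\xi$. Consider the screen space $k^\perp/k$, and let $L$ be the matrix of $\nabla_\mu k_\nu$ on it. Differentiating $Y_{\mu\nu}k^\nu=-rk_\mu$ with the help of (\ref{cky}) gives $L\,(r-Y)=1$ on the screen. Therefore
\begin{equation}
L+L^T=\frac{2r}{r^2-Y^2},\qquad F=\psi\,(L-L^T)=\frac{2\psi\,Y}{r^2-Y^2}
\end{equation}
there. We have $E[\psi kk]=0$, since $\psi kk$ is a variation of $m$. Only terms in which the factor $r^2$ is differentiated contribute to the left side of (\ref{E3}), and on $k^\perp$ they reduce to
\begin{equation}
(\nabla^\rho r^2)\,C_{\rho\mu\nu}[\psi kk]=r\psi\,(L+L^T)_{\mu\nu}.
\end{equation}
The right side is $2\psi+FY$ as a matrix. Both sides equal $2r^2\psi/(r^2-Y^2)$.

For the contraction with $\xi$ we vary the Killing identity. The perturbation $r^2\psi kk$ adds $r^2A$ to the one-form $\xi$. It changes neither the volume element nor the raising of indices on $Z$, because $i_kZ\propto k$. Using $r^2A=-l^2\psi\,(p+\bar\xi)$ and (\ref{pfree}) we obtain
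\begin{equation}
E^\nu{}_\rho\,\xi^\rho=-\frac12\nabla_\mu\,d(r^2A)^{\mu\nu}=\frac{l^2}{2}\nabla_\mu\,\overline{d(\psi\bar\xi)}^{\,\mu\nu}
=\frac{l^2}2\,(\bar\Box\psi-2\lambda\psi)\,\xi^\nu+Y^{\nu\mu}\partial_\mu\psi .
\end{equation}
By (\ref{box}) this is $2\psi\xi^\nu+Y^{\nu\mu}\partial_\mu\psi$, which is also the contraction of the right side of (\ref{E3}). This proves (\ref{E3}).

When the three results are combined according to (\ref{h}), the terms with $\nabla\nabla\psi$ and with $Y$ cancel. Eliminating $\Box\psi$ by (\ref{box}) leaves
\begin{equation}
E[h]_{\mu\nu}=\frac12F_{\mu\rho}F_\nu{}^\rho-\frac{F^2}{4(D-2)}\,g_{\mu\nu},
\end{equation}
which is the Einstein equation (\ref{eom}) at order $s^2$.

For the Maxwell equation we write $\sqrt{-\hat g}\,\hat F^{\mu\nu}=\sqrt{-g}\,(sF+s^3\mathcal G)^{\mu\nu}+\mathcal O(s^5)$. Let $A_3$ be the coefficient of $s^3$ in $\hat A$. From $h^\rho{}_\rho=2\psi/(D-2)$ and (\ref{test}) we find
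\begin{equation}
\mathcal G=dA_3-\frac{\psi F}{D-2}+\frac12\,(d\psi+\partial_r\psi\;\xi)\wedge A .
\end{equation}
Up to a multiple of $k$ we have $i_k\,d(\psi p)=d\psi-\partial_r\psi\;\xi$. Inserting $A_3$ and using (\ref{raise}), we see that all wedge products with $A$ cancel:
\begin{equation}
\mathcal G^{\mu\nu}=\frac12\,\overline{d(\psi p)}^{\,\mu\nu}+\beta\,G^{\mu\nu}. \label{calG}
\end{equation}
In view of (\ref{pfree}), the Maxwell equation at order $s^3$ is (\ref{B}), as claimed.

We require $B$ to be stationary and axisymmetric, to be regular on the bifurcate horizon and to decay at infinity. A multiple of $A$ in $B$ can be absorbed into $s$, so we also require that $B$ carries no charge. One could add a stationary vacuum perturbation to $h$. Changes of parameters or coordinates only relabel the solution. Where the neutral black hole has a further zero mode, as at the onset of an ultraspinning instability \cite{ultra}, we do not excite it.

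\subsection{Gyromagnetic Ratio}

The mass, angular momenta, charge, entropy and horizon potential of Wu's black hole are \cite{wu}
\begin{gather}
M_W=\mathcal M\,[\Theta+(\Theta-1)s^2],\qquad
J_i=\frac{2\mathcal Ma_i\,c}{\Xi_i}\sqrt{1+\frac{s^2a_i^2}{l^2}},\qquad Q=(D-3)\mathcal M\,s\,c,\nonumber\\
S=\frac{4\pi\mathcal M\,r_h\,c\,\sqrt{1-s^2r_h^2/l^2}}{1+r_h^2/l^2},\qquad
\Phi_W=\frac sc\Big(1+\frac{r_h^2}{l^2}\Big), \label{wu}
\end{gather}
where $c=\sqrt{1+s^2}$ and $V(r_h)=2m(1-s^2r_h^2/l^2)$. They obey the first law. The quantities $M$, $J_i$ and $S$ are determined by the metric, so they apply to (\ref{sol}) through order $s^2$.

We write the magnetic moments of $B$ as $(D-3)\mathcal M a_i\delta_i$. Equations (\ref{moments}) and (\ref{calG}) then give, through order $s^3$,
\begin{equation}
Q=(D-3)\mathcal M s\Big(1+\frac{s^2}2\Big),\qquad
\mu_i=(D-3)\mathcal M s\,a_i\Big(1+\frac{s^2a_i^2}{2l^2}+\beta s^2\delta_i\Big). \label{Qmu}
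\end{equation}
Substituting into (\ref{defs}) we arrive at
\begin{equation}
g_{(i)}=\Xi_i\,\Theta+s^2\,\Xi_i\,(\beta\,\Theta\,\delta_i-1)+\mathcal O(s^4),\qquad
s=\frac{\Theta}{D-3}\,\frac QM+\mathcal O(Q^3). \label{ggen}
\end{equation}

The constants $\delta_i$ can be approached by reciprocity. Let $W$ be a stationary and axisymmetric source-free potential on the Kerr-AdS background, regular on the horizon and with charge $Q[W]$. By (\ref{B}),
\begin{equation}
X^\mu=G^{\mu\nu}W_\nu-(dW)^{\mu\nu}B_\nu\qquad\text{satisfies}\qquad
\nabla_\mu X^\mu=-\frac12\,\psi\,F^{\mu\nu}(dW)_{\mu\nu}.
\end{equation}
Let $\chi=\partial_t+\sum\Omega_i\partial_{\phi_i}$ generate the horizon. Regularity makes $\chi\cdot A$, $\chi\cdot W$ and $\Phi_B=\chi\cdot B$ constant there. It follows that $G^{r\nu}=G^{rt}\chi^\nu$ on the horizon, and likewise for $dW$. The flux of $G$ is conserved and vanishes at infinity. Only the second term of $X$ therefore contributes at the horizon, and integration over $r>r_+$ at fixed $t$ gives
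\begin{equation}
\oint_\infty\sqrt{-g}\,X^r+16\pi\,Q[W]\,\Phi_B=-\frac12\int\sqrt{-g}\;\psi\,F^{\mu\nu}(dW)_{\mu\nu}. \label{recip}
\end{equation}

\subsection{Horizon Potential and Mass}

We first take $W=A$, for which the term at infinity vanishes. With (\ref{F2}) we get
\begin{equation}
\Phi_B=\frac{\langle I\rangle}{D-3},\qquad I(x)=\int_{r_+}^\infty\psi\,\partial_r(r\,\partial_r\psi)\,dr, \label{I}
\end{equation}
where the brackets denote the average over the unit $(D-2)$-sphere. We label the Einstein-Maxwell black hole by the parameters for which $S$, $J_i$ and $Q$ take the form (\ref{wu}). The first law gives $\partial(M-M_W)/\partial Q=\Phi-\Phi_W$ at fixed $S$ and $J_i$, and the two masses agree at $Q=0$. Hence, for all $D$, $l$ and $a_i$,
\begin{equation}
\Phi=\Phi_W+\frac{\beta\langle I\rangle}{D-3}\,s^3+\mathcal O(s^5),\qquad
M=M_W+\frac\beta4\,\mathcal M\,\langle I\rangle\,s^4+\mathcal O(s^6). \label{mass4}
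\end{equation}

We now evaluate $\langle I\rangle$, together with the averages $\langle x_iI\rangle$ needed below. Let $u=r^2$, let a prime denote $\partial_u$, and put $\nu=(D-1)/2$. The function $f=1/U$ obeys $3ff''=(f^2)''-U''/U^3$. Integration by parts then gives
\begin{equation}
I=\frac{4m^2}{3}\left\{\Big[-2u\,(U^{-2})'-U^{-2}\Big]_{r_+}-2\int_{r_+^2}^\infty\frac{U''}{U^3}\,u\,du\right\}. \label{I2}
\end{equation}
The sphere induces the Dirichlet weight $\prod x_j^{b_j-1}$ \cite{carlson}, with $b_j=1$ for $j\le N$ and $b_{N+1}=1/2$. Note that $\sum b_j=\nu$ and $P=\prod(u+a_j^2)^{b_j}$. If $f(x)$ is homogeneous of degree $-n$, the divergence theorem on a spherical shell, applied to $f$ times the dilatation of the $j$-th block of coordinates, gives
\begin{equation}
\langle x_j\,\partial f/\partial x_j+b_jf\rangle=(\nu-n)\,\langle x_jf\rangle .
\end{equation}
We take $f=(\sum z_jx_j)^{-n}$ with $z_j=1/(u+a_j^2)$. We multiply by $z_j$ for $n=1$ and by $z_j(P'/P-z_j)$ for $n=2$, and sum over $j$. This yields in turn
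\begin{equation}
\Big\langle\frac{U'}{U^2}\Big\rangle=\frac{\nu-1}{P},\qquad
\Big\langle\frac{U''}{U^3}\Big\rangle=\frac{(\nu-1)(\nu-2)}{P^2}. \label{avg}
\end{equation}
Inserting $\nu x_i$ in an average raises $b_i$ and $\nu$ by one. The corresponding $P$ and $U$ acquire a factor $u+a_i^2$. With $K=\langle U^{-2}\rangle$ and $K_i=\langle x_iU^{-2}\rangle$, the second identity thus also gives $\langle x_iU''/U^3\rangle=(\nu-1)/P^2+K_i'/(u+a_i^2)$. Therefore
\begin{align}
\langle I\rangle&=\frac{4m^2}3\left\{\big[-2uK'-K\big]_{r_+}-2(\nu-1)(\nu-2)\int_{r_+^2}^\infty\frac{u\,du}{P^2}\right\}, \label{avI}\\
\langle x_iI\rangle&=\frac{4m^2}3\left\{\big[-2uK_i'-K_i\big]_{r_+}-2\int_{r_+^2}^\infty\Big(\frac{\nu-1}{P^2}+\frac{K_i'}{u+a_i^2}\Big)u\,du\right\}. \label{avxI}
\end{align}
Finally we write $(\sum z_jx_j)^{-2}=\int_0^\infty\tau\,e^{-\tau\sum z_jx_j}d\tau$ and convert the average into a Gaussian integral. Since $\prod(1+\tau z_j)^{-b_j}=P(u)/P(u+\tau)$, the result is
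\begin{equation}
K=\frac{(\nu-1)(\nu-2)}{P(u)}\int_u^\infty\frac{(v-u)\,dv}{P(v)},\qquad
K_i=\frac{(\nu-1)(u+a_i^2)}{P(u)}\int_u^\infty\frac{(v-u)\,dv}{(v+a_i^2)P(v)}. \label{K}
\end{equation}
The first formula requires $D\ge6$. Direct integration gives $K=1/P$ for $D=5$, and $K=\int_0^1u\,(u+a^2\tau^2)^{-2}d\tau$ for $D=4$. The integrands in (\ref{avI}) and (\ref{K}) are rational in the radius. Hence $K$, $K_i$ and the corrections (\ref{mass4}) are elementary functions, and one quadrature remains in (\ref{avxI}).

As an example, the five-dimensional Kerr-AdS black hole has
\begin{equation}
\langle I\rangle=\Big(1+\frac{r_+^2}{l^2}\Big)^2\Big(1+\frac{a_1^2+a_2^2}{3r_+^2}-\frac{a_1^2a_2^2}{3r_+^4}\Big).
\end{equation}
Take $l=\infty$ and $a_1=a_2=r_+$, and write $J_i=\pi j^3$ and $Q=\pi j^2q$. Then (\ref{mass4}) becomes $M=\pi j^2(\frac32+\frac12q^2+\frac1{18}q^4)$. This is the extremal mass found in \cite{nl}, where the charge is normalized to twice ours.

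\section{Charged Myers-Perry black holes}

For $l=\infty$ the background is Ricci-flat, and the Killing one-form $\eta_i$ of $\partial_{\phi_i}$ is a source-free potential \cite{wald,af}. It describes an asymptotically uniform magnetic field. Its charge is the Komar integral $-J_i=-2\mathcal Ma_i$, so the combination
\begin{equation}
W=\eta_i+\frac{a_i}{\nu-1}\,A
\end{equation}
has $Q[W]=0$. We use it in (\ref{recip}).

At infinity $W_{\phi_i}\simeq r^2x_i$ and $B_{\phi_i}\simeq-2ma_i\delta_i\,x_i\,r^{3-D}$. Hence
\begin{equation}
X^r\simeq\partial_rB_{\phi_i}-\frac2r\,B_{\phi_i}\simeq2m(D-1)\,a_i\delta_i\,x_i\,r^{2-D}.
\end{equation}
Since $\langle x_i\rangle=1/\nu$, the left side of (\ref{recip}) is $4m\mathcal A\,a_i\delta_i$.

On the right side we have $F=d\xi$. Two Killing fields of a Ricci-flat metric obey $\frac12(d\xi)^{\mu\nu}(d\eta)_{\mu\nu}=\Box(\xi\cdot\eta)$, and here $\xi\cdot\eta_i=-a_ix_i\psi$. Thus
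\begin{equation}
\frac12F^{\mu\nu}(dW)_{\mu\nu}=a_i\,\Box\Big[\Big(\frac1{\nu-1}-x_i\Big)\psi\Big].
\end{equation}
We move $\Box$ onto the other factor $\psi$. There is no horizon term, because $\chi$ annihilates both functions, and the term at infinity falls off as $r^{3-D}$. Equations (\ref{box}) and (\ref{F2}) then give $2\delta_i=\langle I\rangle/(\nu-1)-\langle x_iI\rangle$. Inserting this in (\ref{ggen}) we find that {\it for all $D\ge4$ and all angular momenta}
\begin{equation}
g_{(i)}=D-2+\gamma_i\,s^2+\mathcal O(s^4),\qquad
\gamma_i=\frac{D-1}{D-3}\,\langle I\rangle-\frac{D-1}{2}\,\langle x_iI\rangle-1, \label{gflat}
\end{equation}
with the averages given by (\ref{avI})--(\ref{K}).

Let us first consider a single angular momentum, and put $d=(D-3)/2$ and $y=a^2/r_+^2$. Then
\begin{equation}
U=u^{d-1}\big[u+a^2(1-x_1)\big],\qquad 2m=r_+^{2d}(1+y),\qquad \langle(1-x_1)^n\rangle=\frac{d}{d+n}.
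\end{equation}
For $y<1$ we may expand $\psi$ in (\ref{I}) and integrate term by term:
\begin{equation}
I=2(1+y)^2\sum_{n\ge0}\frac{[-y(1-x_1)]^n}{n+2d}\sum_{j=0}^n(d+j)^2 .
\end{equation}
The averages in (\ref{gflat}) then give $1+\gamma_1=(1+y)^2\sum_n(n+1)\,c_n(-y)^n$, where
\begin{align}
c_n&=\frac{(d+1)(n+1)(6d^2+6dn+2n^2+n)}{3(n+d)(n+d+1)(n+2d)}=1+\frac{D-4}{3}\,n\int_0^1\tau^n\varrho(\tau)\,d\tau,\\
\varrho(\tau)&=\frac{\tau^{d-1}}{d}\,\big[d^2-1-d^2\tau+(d+1)\tau^{d}\big].
\end{align}
The second form of $c_n$ is its partial fraction decomposition. Summing the series we obtain
\begin{equation}
\gamma_1=-\frac23\,(D-4)\,y\,(1+y)^2\int_0^1\frac{\tau\,\varrho(\tau)\,d\tau}{(1+y\tau)^3}. \label{single}
\end{equation}
Both sides are analytic in $y\ge0$, so this holds for every value of the spin.

For $D=4$ the correction vanishes identically, as the Kerr-Newman solution requires. For $d\ge1$ we have $\tau^d\ge1+d(\tau-1)$, which gives $\varrho\ge\tau^d$. Thus {\it backreaction lowers the gyromagnetic ratio of a singly rotating black hole in every dimension $D\ge5$, whatever its spin}. For $D\ge8$ the ultraspinning limit of (\ref{single}) is finite, $\gamma_1\to-2(D-4)/(D-7)$.

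Next, let $D$ be odd and all $a_i=a$. Then $U=(u+a^2)^d$ and $I=d\,(1+y)[1-y/(D-2)]$, so that
\begin{equation}
\gamma_i=\frac{y\,(D-3-y)}{D-2},\qquad 0<y\le\frac{D-3}2 . \label{equal}
\end{equation}
This correction is positive. For $D=5$ it has the dependence on the spin found in \cite{nl}. At the extremal value $y=(D-3)/2$ it equals $(D-3)^2/[4(D-2)]$. This reproduces Eq.~(57) of \cite{akn}, whose charge parameter is $ms$.

In five dimensions $U''=0$ and $x_1$ is uniformly distributed, so (\ref{I2}) can be averaged directly. With $\alpha_i=1+a_i^2/r_+^2$ we find
\begin{equation}
\gamma_1=\frac43\,\alpha_2-1-\frac23\,\frac{\alpha_1^2\alpha_2^2}{(\alpha_1-\alpha_2)^2}\Big(\ln\frac{\alpha_1}{\alpha_2}+\frac{\alpha_2}{\alpha_1}-1\Big),
\end{equation}
and $\gamma_2$ follows by exchanging the indices.

The splitting of the ratios in general dimension is seen most easily at slow rotation. There $U\simeq u^{d}\,[1+\sum_ja_j^2(1-x_j)/u]$, and $\nu(\nu+1)\langle x_ix_j\rangle$ equals $2$ for $i=j$ and $1$ for $i\ne j$, with $i,j\le N$. Equation (\ref{gflat}) becomes
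\begin{equation}
\gamma_i=\frac{2}{(D-2)(D+1)\,r_+^2}\Big[(3D-7)\sum_ja_j^2-(D^2-4D+5)\,a_i^2\Big]+\mathcal O(a^4).
\end{equation}
In this regime the plane with the larger spin has the smaller gyromagnetic ratio. For a test charge, distinct ratios occur only in the presence of a cosmological constant \cite{aliev}. With backreaction they occur without one.

\section{Charged Kerr-AdS black holes with equal angular momenta}

At finite $l$ the one-forms $\eta_i$ are not source-free. We therefore solve (\ref{B}) directly, for $D=2N+1\ge5$ and $a_i=a\ne0$. Let $z=r^2+a^2$ and $d=N-1$, so that $U=z^d$. In this section a prime denotes $d/dz$. In Boyer-Lindquist coordinates the background metric is \cite{glpp}
\begin{equation}
ds^2=-\Big(1+\frac{r^2}{l^2}\Big)\frac{dt^2}{\Xi}+\frac{U\,dr^2}{V-2m}+\frac z\Xi\,(\sigma^2+d\Sigma^2)+\frac{\psi}{\Xi^2}\,(dt-a\sigma)^2,
\end{equation}
where $\sigma=\sum x_i\,d\phi_i$ and $d\Sigma^2$ is the Fubini-Study metric on $\mathbb{CP}^{d}$, with K\"ahler form $\frac12d\sigma$. The test potential has $A_\sigma=-a\psi/\Xi$. We set
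\begin{equation}
B=B_t(z)\,dt+B_\sigma(z)\,\sigma,\qquad B_\sigma=-\frac{a}{2\Xi}\,(v+\psi^2).
\end{equation}
The $t$-component of (\ref{B}) and the absence of charge give $G^{rt}=0$. This fixes $B_t$ by a quadrature and implies $G^{r\sigma}=g^{rr}G_{r\sigma}/g_{\sigma\sigma}$. The remaining component is
\begin{equation}
\partial_r(rU\,G^{r\sigma})=4d\;rU\,\frac{\Xi^2}{z^2}\,(B_\sigma-\psi A_\sigma).
\end{equation}
In terms of $v$ it reads
\begin{equation}
(\mathcal Rv')'=d\,z^{d-2}\,(v-\psi^2),\qquad \mathcal R=\frac{r^2(V-2m)}{\Xi z+a^2\psi}. \label{ode}
\end{equation}

The function $\mathcal R$ has a simple zero at $z_+=r_+^2+a^2$ and is positive beyond it. Let $w$ be the homogeneous solution that is regular at $z_+$, with $w(z_+)>0$. From $\mathcal Rw'=d\int_{z_+}^zz^{d-2}w\,dz$ we see that $w$ is positive and increasing. At infinity $\mathcal R\simeq z^{d+1}/(\Xi l^2)$, and the homogeneous solutions behave as $z^0$ and $z^{-d}$. Hence $w$ has a finite positive limit and $zw'\to0$. We normalize $w(\infty)=1$, so that $0<w<1$.

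Since $w$ does not decay, variation of parameters gives exactly one solution $v$ of (\ref{ode}) that is regular at $z_+$ and decays at infinity. Green's identity for $v$ and $w$ shows that $-\mathcal Rv'\to2md\int w\,\psi\,z^{-2}dz$. On the other hand $rUG^{r\sigma}=-a\Xi\,\mathcal Rv'$, while $rUF^{r\sigma}\to4mda/l^2$. The ratio of these fluxes is $\delta_i$, and so
\begin{equation}
\delta_i=\frac{\Xi\,\kappa}{D-1},\qquad \kappa=Nl^2\int_{z_+}^\infty\frac{w\,\psi}{z^2}\,dz . \label{kappa}
\end{equation}
With $\Xi\Theta=D-1-\Xi$, Eq.~(\ref{ggen}) becomes
\begin{equation}
g=D-1-\Xi+s^2\,\Xi\Big[\frac{D-1-\Xi}{D-2}\,\kappa-1\Big]+\mathcal O(s^4). \label{gads}
\end{equation}

The constant $\kappa$ can be bounded without knowing $w$. From $w<1$ we get $\kappa<2ml^2/z_+^N=1+l^2/r_+^2$. For a lower bound we introduce
\begin{equation}
f_1=\frac{r^2(V-2m)}{z^{N+1}}=\frac1{l^2}+\frac\Xi z-\frac{2m(z-a^2)}{z^{N+1}},\qquad
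f_2=\frac{\Xi}{d\,z^d}+\frac{2ma^2}{(2d+1)\,z^{2d+1}} .
\end{equation}
These functions satisfy $f_1=-\mathcal Rf_2'$, and therefore
\begin{equation}
(f_1w+f_2\mathcal Rw')'=(f_1'+d\,z^{d-2}f_2)\,w=\frac{Nw\,\psi}{z^2}\Big(1-\frac{\beta a^2}{z}\Big).
\end{equation}
The quantity $f_1w+f_2\mathcal Rw'$ vanishes at $z_+$ and tends to $1/l^2$ at infinity. Integration gives
\begin{equation}
\kappa=1+N\beta\,a^2l^2\int_{z_+}^\infty\frac{w\,\psi}{z^3}\,dz . \label{kappa2}
\end{equation}
We conclude that
\begin{equation}
1<\kappa<1+\frac{l^2}{r_+^2}. \label{bounds}
\end{equation}
For large black holes the two bounds meet and determine the correction completely.

The parameter $a$ can be redefined at order $s^2$. To make an invariant statement we compare (\ref{gads}) with the test-charge ratio $g_{\rm test}$ of the neutral black hole with the same $M$ and $J_i$. Matching $J_i/M$ in (\ref{MJ0}) and (\ref{wu}), we find that its rotation parameter is
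\begin{equation}
\tilde a=a\Big[1-\frac{s^2\,\Xi\,(D-3-\Xi)}{2\,(D-3+\Xi)}\Big]+\mathcal O(s^4).
\end{equation}
Since $g_{\rm test}=2M\tilde a/J_i$, Eq.~(\ref{Qmu}) gives
\begin{equation}
\frac{g}{g_{\rm test}}=\frac{\mu_i}{Q\,\tilde a}=1+s^2\,\Xi\Big[\frac{\kappa}{D-2}-\frac{\Xi}{D-3+\Xi}\Big]+\mathcal O(s^4). \label{ratio}
\end{equation}
The bracket is positive, because $\kappa>1$ and $\Xi<1$. By (\ref{bounds}) it stays bounded as $\Xi\to0$ at fixed $r_+/l$. Thus {\it backreaction raises the gyromagnetic ratio of every Kerr-AdS black hole with equal angular momenta in odd $D\ge5$, and the correction vanishes linearly in $\Xi$ in the critical limit}. In particular, the limiting value $g=4$ found in \cite{aliev} for $D=5$ receives no correction at order $s^2$. This agrees with the numerical observation in \cite{knr} that $g$ tends to $D-1$ for charged solutions.

\subsection{Alternative calculation}

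The radial equation provides an independent check of Sec.~IV. Equations (\ref{kappa}) and (\ref{kappa2}) combine into a relation that does not involve the normalization of $w$,
\begin{equation}
\frac1\kappa=1-\beta a^2\,\frac{\int w\,\psi\,z^{-3}dz}{\int w\,\psi\,z^{-2}dz}.
\end{equation}
For $l=\infty$ the regular solution is $w=z-a^2\psi/d$, as one verifies from $\mathcal Rw'=z^d-2m+2ma^2/z$. The integrals are then elementary and give
\begin{equation}
\frac1\kappa=1-\frac{y\,(2d-y)}{(1+y)(2d+1-y)},\qquad\text{or}\qquad \kappa=(1+y)\Big(1-\frac{y}{D-2}\Big).
\end{equation}
At $\Xi=1$ the coefficient of $s^2$ in (\ref{gads}) is $\kappa-1$, which coincides with (\ref{equal}).

\section{Conclusion}

We have taken the electromagnetic description of higher-dimensional rotating black holes one order beyond the test charge. For the general Kerr-AdS black hole we obtained the metric to order $Q^2$, the horizon potential to order $Q^3$ and the mass to order $Q^4$. At the order of the first correction to $g$, the fields differ from those of the Kaluza-Klein-AdS black hole by a single one-form, which obeys a linear equation on the neutral background.

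For vanishing cosmological constant we computed the corrected gyromagnetic ratios in every dimension and for all angular momenta. The result contains the known formulas for equal angular momenta, and it shows that the increase of $g$ found in that case is not general. For a single angular momentum the correction has the opposite sign in every $D\ge5$. For Kerr-AdS black holes with equal angular momenta in odd dimensions we proved that the correction is positive and that it vanishes in the critical limit.

For finite $l$ and unequal angular momenta we have not evaluated the constants $\delta_i$ in (\ref{ggen}). That requires a solution of the partial differential equation (\ref{B}), or of its source-free counterpart with a magnetic field at the boundary. In particular, it remains open whether the critical value $g=2$ for a single angular momentum is also unaffected by backreaction.

\begin{thebibliography}{99}
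\bibitem{mp} R. C. Myers and M. J. Perry, Ann. Phys. (N.Y.) {\bf 172}, 304 (1986).
\bibitem{hhtr} S. W. Hawking, C. J. Hunter and M. M. Taylor-Robinson, Phys. Rev. D {\bf 59}, 064005 (1999).
\bibitem{glpp} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, J. Geom. Phys. {\bf 53}, 49 (2005).
\bibitem{kmnv} J. Kunz, D. Maison, F. Navarro-L\'erida and J. Viebahn, Phys. Lett. B {\bf 639}, 95 (2006).
\bibitem{wu} S.-Q. Wu, {\it General rotating charged Kaluza-Klein AdS black holes in higher dimensions}, arXiv:1108.4157.
\bibitem{dl} Z.-W. Chong, M. Cveti\v c, H. L\"u and C. N. Pope, Phys. Rev. Lett. {\bf 95}, 161301 (2005); R. Deshpande and O. Lunin, arXiv:2411.01795.
\bibitem{carter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\bibitem{af} A. N. Aliev and V. P. Frolov, Phys. Rev. D {\bf 69}, 084022 (2004).
\bibitem{op} M. Ortaggio and V. Pravda, arXiv:gr-qc/0609049.
\bibitem{slow} A. N. Aliev, Phys. Rev. D {\bf 74}, 024011 (2006).
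\bibitem{aliev} A. N. Aliev, {\it Electromagnetic properties of Kerr-anti-de Sitter black holes}, arXiv:hep-th/0702129; see also arXiv:hep-th/0611205.
\bibitem{knr} J. Kunz, F. Navarro-L\'erida and E. Radu, arXiv:gr-qc/0702086.
\bibitem{krtous} P. Krtou\v s, Phys. Rev. D {\bf 76}, 084035 (2007); W. Chen and H. L\"u, Phys. Lett. B {\bf 658}, 158 (2008).
\bibitem{num} J. Kunz, F. Navarro-L\'erida and A. K. Petersen, Phys. Lett. B {\bf 614}, 104 (2005); J. Kunz, F. Navarro-L\'erida and J. Viebahn, Phys. Lett. B {\bf 639}, 362 (2006).
\bibitem{nl} F. Navarro-L\'erida, {\it Perturbative charged rotating 5D Einstein-Maxwell black holes}, arXiv:0706.0591.
\bibitem{akn} M. Allahverdizadeh, J. Kunz and F. Navarro-L\'erida, {\it Extremal charged rotating black holes in odd dimensions}, arXiv:1004.5050.
\bibitem{nnlo} {\it Odd-dimensional extremal rotating black holes with all equal angular momenta and small electric charges}, arXiv:2512.14829.
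\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 10}, 1680 (1974).
\bibitem{rs} H. S. Reall and J. E. Santos, JHEP {\bf 04} (2019) 021.
\bibitem{gpp} G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quantum Grav. {\bf 22}, 1503 (2005).
\bibitem{kf} D. Kubiz\v n\'ak and V. P. Frolov, Class. Quantum Grav. {\bf 24}, F1 (2007).
\bibitem{ultra} O. J. C. Dias, P. Figueras, R. Monteiro, J. E. Santos and R. Emparan, Phys. Rev. D {\bf 80}, 111701 (2009).
\bibitem{carlson} B. C. Carlson, {\it Special Functions of Applied Mathematics} (Academic Press, New York, 1977).
\end{thebibliography}

\end{document}
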